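\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Nz}{\mathsf{N}_0}
\newcommand{\Ts}{\mathsf{T}_s}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Oversampling Recovers Part, but Never All,\\ of the Loss in Capacity per Unit-Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the bandlimited Gaussian channel with a hard-limited output, sampling at twice the Nyquist rate retains more than the fraction $4/(\pi+2)\approx0.778$ of the unquantized capacity per unit-cost. The previous bound was $0.747$. Every rate above the Nyquist rate gives a gain, but the fraction retained is bounded away from one, uniformly in the sampling rate.
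\end{abstract}

\section{Introduction}

Consider a channel of bandwidth $\W$ with white Gaussian noise of double-sided power spectral density $\Nz/2$. Its capacity per unit-cost, the slope of capacity against power at zero, is $1/\Nz$ \cite{shannon}. A receiver that keeps only the signs of the Nyquist samples attains $\frac2\pi\frac1{\Nz}$ \cite{viterbi}, a loss of about 2~dB. A quantizer with a nonzero threshold can remove this loss \cite{asym}. This paper asks how much of it can be removed by keeping the threshold at zero and sampling faster.

Without noise, faster sampling increases capacity, as shown by Gilbert \cite{gilbert} and Shamai \cite{shamai}. At low power, Koch and Lapidoth \cite{KL} proved that twice the Nyquist rate gives at least $0.747/\Nz$. Zhang \cite{zhang} computed achievable rates for integer oversampling factors with Gaussian codebooks and nearest-neighbor decoding. For the factor two, his slope nearly equals theirs. Later work is surveyed in \cite{deng}. We know of no better lower bound at that rate, and of no upper bound below $1/\Nz$ at any rate above the Nyquist rate.

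We improve both sides. First, we give an explicit lower bound for every rate above the Nyquist rate, attained by signals near the edge of the band. It is about $0.778/\Nz$ for the factor two and $0.820/\Nz$ for the factor four. For the factor two, a nonlinear receiver does strictly better still. Second, we prove that the capacity per unit-cost is at most $(1-c)/\Nz$ for an absolute constant $c>0$. This holds for all sampling rates and all inputs, however peaky.

Section~\ref{sec:channel} fixes the model and Section~\ref{sec:capacity} states the results. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:summary} says what remains open.

\section{Channel Model}\label{sec:channel}

We use the model of \cite{KL}. The input is
\[
X(t)=\frac1{\sqrt{2\W}}\sum_{j=1}^nX_j\,g\Bigl(t-\frac j{2\W}\Bigr),
\]
where the pulse $g$ has unit energy and bandwidth $\W$. Input plus noise passes through an ideal lowpass filter of cutoff $\W$. The receiver sees the sign of the result at the multiples of $\Ts$. The oversampling factor is $L\triangleq1/(2\W\Ts)$.

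In all computations, time is measured in units of $1/(2\W)$ and amplitude in units of $\sqrt{\W\Nz}$. An input is then a real function $x\in L^2(\mathbb R)$ with angular frequencies in $[-\pi,\pi]$. We call such a function a \emph{signal}. Its energy is $\Nz\|x\|^2/2$, and the outputs are
\[
Y_k=\sgn\bigl(x(k/L)+Z(k/L)\bigr),\qquad k\in\mathbb Z,
\]
where $Z$ is the centered stationary Gaussian process with autocovariance $\sinc t=\sin(\pi t)/(\pi t)$. Any finitely many samples of $Z$ have a nonsingular covariance matrix. So every finite sign pattern has a positive probability, which is continuous in the means and covariances.

\section{Channel Capacity and Capacity per Unit-Cost}\label{sec:capacity}

Let $\mathbf Y_1^n$ denote the outputs during the $n$ symbol intervals, and put
\[
C_{\Ts}(\mathsf P)\triangleq\varliminf_{n\to\infty}\sup\frac{2\W}nI(X_1^n;\mathbf Y_1^n),
\qquad
\dot C_{\Ts}(0)\triangleq\varlimsup_{\mathsf P\downarrow0}\frac{C_{\Ts}(\mathsf P)}{\mathsf P}.
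\]
The supremum is over the pulses and symbol laws for which the transmitted waveform has expected energy at most $n\mathsf P/(2\W)$.\footnote{In \cite{KL} the constraint is written $\frac1n\sum_j\E X_j^2\le\mathsf P$. The two forms agree for orthonormal pulses. They also agree for independent zero-mean symbols, which is all that the lower bounds use, there and here. For correlated symbols and arbitrary pulses, only the constraint on the waveform limits the transmitted power.}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\psi(r)\triangleq\arcsin r-r$. For every real $L>1$,
\begin{equation}\label{eq:lower}
\Nz\,\dot C_{\Ts}(0)\ \ge\ \kappa(L)\triangleq\Bigl(1+\frac1L\sum_{k\in\mathbb Z}\psi\bigl(\sinc\tfrac kL\bigr)\cos\tfrac{\pi k}L\Bigr)^{-1}\ >\ \frac2\pi .
\end{equation}
At twice the Nyquist rate the first inequality is strict:
\begin{equation}\label{eq:two}
\dot C_{\frac1{4\W}}(0)>\frac{\kappa(2)}{\Nz}=\frac4{\pi+2}\,\frac1{\Nz}.
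\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{sub:lower}.\end{proof}

Numerically, $\kappa(3)\approx0.810$ and $\kappa(4)\approx0.820$. As $L\to\infty$, the bound tends to $\bigl(1+\int\psi(\sinc t)\cos(\pi t)\,dt\bigr)^{-1}\approx0.83$.

\begin{theorem}[Upper Bound]\label{thm:upper}
There is an absolute constant $c>0$ such that
\[
\dot C_{\Ts}(0)\le\frac{1-c}{\Nz}\qquad\text{for every }\Ts>0.
\]
\end{theorem}

Theorem~\ref{thm:upper} follows at once from the next two propositions. For a finite set $\mathcal S\subset\mathbb R$, let $D_{\mathcal S}(x)$ be the relative entropy of $(\sgn(x(t)+Z(t)))_{t\in\mathcal S}$ with respect to $(\sgn Z(t))_{t\in\mathcal S}$. The first proposition carries Verd\'u's formula for memoryless channels \cite{verdu} over to our channel.

\begin{proposition}\label{prop:formula}
We have $\Nz\,\dot C_{\Ts}(0)=\sup2D_{\mathcal S}(x)/\|x\|^2$, where the supremum is over all signals $x\ne0$ and all finite $\mathcal S\subset L^{-1}\mathbb Z$.
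\end{proposition}
\begin{proof}See Section~\ref{sub:formula}.\end{proof}

\begin{proposition}\label{prop:loss}
There is a constant $c>0$ such that $D_{\mathcal S}(x)\le(1-c)\|x\|^2/2$ for every signal $x$ and every finite $\mathcal S\subset\mathbb R$.
\end{proposition}
\begin{proof}See Sections~\ref{sub:zeros} and~\ref{sub:loss}.\end{proof}

Since $\mathcal S$ is arbitrary, the upper bound also covers nonuniform sampling and observation of the sign in continuous time.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:formula}}\label{sub:formula}

Taking the output law under zero input as a reference gives $I(X_1^n;\mathbf Y_1^n)\le\E D_{\mathcal S}(X)$, where $\mathcal S$ is the set of observed times. This proves ``$\le$''.

Conversely, fix $x$, $\mathcal S$ and $\delta>0$. The integers $j$ within $\delta$ of some $j'\in L^{-1}\mathbb Z$ have positive density. Transmit $\sum_jS_jx(t-j)$, summed over such $j\in[1,n]$. Here the $S_j$ are IID, equal to $\pm1$ with probability $q/2$ each and to $0$ otherwise. Each term costs expected energy $q\Nz\|x\|^2/2$.

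By independence, the mutual information is at least $\sum_jI(S_j;\mathbf Y^{(j)})$, where $\mathbf Y^{(j)}$ consists of the signs on $j'+\mathcal S$ and a bounded number of terms at the ends are omitted. At any time, the interference from the other symbols has variance at most $q\sum_{j\in\mathbb Z}x(t-j)^2=q\|x\|^2$. Let $q,\delta\to0$. Uniformly in $j$ and $n$, the law of $\mathbf Y^{(j)}$ given $S_j=\pm1$ tends to that of the signs of $\pm x+Z$ on $\mathcal S$, and its unconditional law tends to that of the signs of $Z$. As $D_{\mathcal S}(-x)=D_{\mathcal S}(x)$, we get $I(S_j;\mathbf Y^{(j)})\ge q\,(D_{\mathcal S}(x)-o(1))$. This proves ``$\ge$''.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:lower}

We combine the Bussgang decomposition with a moment bound on Fisher information. Both are standard for one-bit receivers; see, e.g., \cite{mezghani,stein}. Write $Z_k=Z(k/L)$ and $r_k=\sinc(k/L)$.

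\subsubsection{A Bound for Sliding-Window Statistics}

Let $V\neq0$ be a zero-mean function of the signs $\mathbf Y$ on a finite set $\mathcal S$. Let $V_1=\sum_kb_kZ_k\ne0$ be its orthogonal projection onto the span of the corresponding noise samples. The signal $x(t)=\sum_kb_k\sinc(t-k/L)$ has $\|x\|^2=\Var V_1$. On $\mathcal S$, the likelihood ratio of $sx+Z$ to $Z$ is $\exp(sV_1-s^2\|x\|^2/2)$. By the Cauchy--Schwarz Inequality,
\[
\lim_{s\to0}\frac{2D_{\mathcal S}(sx)}{s^2}=\Var\E[V_1\mid\mathbf Y]\ge\frac{(\E[VV_1])^2}{\Var V}=\frac{(\Var V_1)^2}{\Var V}.
\]
Proposition~\ref{prop:formula} therefore gives $\Nz\dot C_{\Ts}(0)\ge\Var V_1/\Var V$.

Now let $U_k$ be a fixed odd function of $(Y_{k-1},Y_k,Y_{k+1})$. Write
\[
U_k=\sum_{|j|\le1}c_jZ_{k+j}+\tilde U_k,
\]
where $\tilde U_k$ has only Hermite components of degree at least three. We use the following consequence of Mehler's formula. If $\tilde U$ and $\tilde U'$ are functions of this kind of two jointly Gaussian vectors whose largest canonical correlation is $\varrho$, then
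\begin{equation}\label{eq:mehler}
|\E[\tilde U\tilde U']|\le\varrho^3\sqrt{\Var\tilde U\,\Var\tilde U'}.
\end{equation}
Thus $\E[\tilde U_0\tilde U_k]=O(|k|^{-3})$, and $S(\omega)\triangleq\sum_k\E[\tilde U_0\tilde U_k]\cos\omega k$ is continuous.

Put $\hat c(\omega)=\sum_jc_je^{ij\omega}$ and take $V=\sum_{|k|\le M}U_k\cos\omega k$ with $0<\omega<\pi/L$. The spectral density of $\{Z_k\}$ equals $L$ near $\omega$. By Fej\'er's theorem, $\Var(V_1)/M\to L|\hat c(\omega)|^2$ and $\Var(V-V_1)/M\to S(\omega)$ as $M\to\infty$. Letting then $\omega\uparrow\pi/L$ yields
\begin{equation}\label{eq:window}
\Nz\,\dot C_{\Ts}(0)\ge\Bigl(1+\frac{S(\pi/L)}{L\,|\hat c(\pi/L)|^2}\Bigr)^{-1}.
\end{equation}

\subsubsection{Choosing a Statistic}

For $U_k=Y_k$ we have $\hat c=\sqrt{2/\pi}$, and $\E[\tilde Y_0\tilde Y_k]=\frac2\pi\psi(r_k)$ by the arcsine law \cite{vanvleck}. So \eqref{eq:window} is the first inequality in \eqref{eq:lower}. The second holds because $|\psi(r)|\le(\frac\pi2-1)|r|^3$ and $\sum_k|r_k|^3<\sum_kr_k^2=L$.

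Let $L=2$. Then $r_k=0$ for even $k\neq0$ and $\cos(\pi k/2)=0$ for odd $k$. Only $k=0$ contributes to \eqref{eq:lower}, so $\kappa(2)=4/(\pi+2)$.

To do better, let $A_k=Y_{k+1}$ if $Y_{k-1}=-Y_k=Y_{k+1}$, and $A_k=0$ otherwise. Take $U_k=Y_k-\vartheta A_k$. Appendix~\ref{app:two} shows that, as $\vartheta\downarrow0$,
\begin{equation}\label{eq:perturb}
|\hat c(\pi/2)|^2\ge\tfrac2\pi(1+0.26\,\vartheta),\qquad
S(\pi/2)\le\bigl(1-\tfrac2\pi\bigr)(1+0.23\,\vartheta)+O(\vartheta^2).
\end{equation}
A small $\vartheta>0$ thus strictly increases \eqref{eq:window}, which proves \eqref{eq:two}.\qed

\subsection{Waveforms with Prescribed Zero Crossings}\label{sub:zeros}

The loss in Proposition~\ref{prop:loss} comes from the nonreal zeros of the received waveform, which can move without changing any sign. We quantify this in a periodic model.

\subsubsection{The Periodic Model}

Let $N=2d+1$ and $\sigma=2\pi d/N$. From now on, functions and measures have period $N$. Integrals, masses and norms are taken over one period, and $\|\cdot\|$ is the $L^2$ norm. Let $\cT_k$ be the space of real trigonometric polynomials of degree at most $k$, and let $Z$ be the standard Gaussian vector of $\cT_d$. It is stationary with autocovariance $\sin(\pi t)/(N\sin(\pi t/N))$. For each $t$, the samples $Z(t),\dots,Z(t+N-1)$ are IID standard Gaussian and determine $Z$.

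Let $\cP_y$ denote convolution on $\mathbb R$ with the Poisson kernel $P_y(s)=y/(\pi(s^2+y^2))$. It multiplies frequency $\omega$ by $e^{-y|\omega|}$. Let $H$ be the periodic Hilbert transform and $\Pi$ the projection onto frequencies $\le0$. Put $\theta=\theta(t)=e^{2\pi it/N}$.

Almost every $z\in\cT_d$ has simple zeros and factors uniquely as
\[
z=Rp,\qquad R(t)=\pm\prod_{j=1}^{2(d-k)}\sin\frac{\pi(t-t_j)}N,
\]
where the $t_j\in[0,N)$ are its real zeros and $p\in\cT_k$ is strictly positive. All signs of $z$ are determined by $R$. By the Fej\'er--Riesz Theorem, $p$ is a positive multiple of $\prod_{j=1}^k|1-\bar\alpha_j\theta|^2$ with $|\alpha_j|<1$. Hence
\[
\zeta(t)\triangleq e^{i\sigma t}z(t)=B(t)F(t),
\]
where, for some $|c_1|=1$ and $c_2>0$,
\[
B=c_1\prod_j\frac{\theta-\alpha_j}{1-\bar\alpha_j\theta},\qquad
F=c_2\prod_j\bigl(1-\overline{\theta(t_j)}\theta\bigr)\prod_j(1-\bar\alpha_j\theta)^2 .
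\]
These are the all-pass and minimum-phase factors of $\zeta$. We have $|B|=1$ on $\mathbb R$. For $w=t+iy$ with $y>0$ we have $|B(w)|\le1$ and
\begin{equation}\label{eq:outer}
\log F(w)=\cP_y(I+iH)\log|z|\,(t).
\end{equation}

The relative perturbations of $z$ that keep its real zeros form the space $\cM\triangleq\{q/p:q\in\cT_k\}$. Let $K(t,s)$ be its reproducing kernel in $L^2$, and write $K(t)=K(t,t)$. Then
\begin{equation}\label{eq:K}
K(t)=\max_{m\in\cM,\ \|m\|=1}m(t)^2=\frac1N\Bigl(1+2\sum_j\frac{1-|\alpha_j|^2}{|1-\bar\alpha_j\theta|^2}\Bigr).
\end{equation}
Indeed, multiplication by $B$ maps the complex span of $\cM$ onto the functions $Q(\theta)/\prod_j(1-\bar\alpha_j\theta)^2$ with $\deg Q\le2k$. The right side of \eqref{eq:K} is the sum of the squared moduli of the Takenaka--Malmquist orthonormal basis of this space. Define
\[
\mu\triangleq\sum_j\delta_{t_j}+K(t)\,dt,\qquad\nu\triangleq z^2\,dt+\mu,\qquad\ell(s)\triangleq1+s^2+\bigl|\log|s|\bigr|.
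\]

\begin{lemma}\label{lem:mu}
(a) $\|m\|_\infty^2\le2\int m^2d\mu$ for $m\in\cM$. \ (b) $\cP_y\nu\le\cP_y\ell(z)$ for $y\ge1$.
\end{lemma}
\begin{proof}
(a) The function $mK(t,\cdot)$ lies in $\{q/p^2:q\in\cT_{2k}\}$. By \eqref{eq:K} applied to $p^2$, the kernel of that space has diagonal at most $2K$. Since $K(t,s)^2\le K(t)K(s)$,
\[
m(t)^2K(t)^2\le2K(t)\int m(s)^2K(t,s)^2ds\le2K(t)^2\int m(s)^2K(s)\,ds.
\]
(b) For $|\alpha|\le1$,
\[
\frac1\pi\partial_y\log|1-\bar\alpha\theta(w)|=\frac1N\operatorname{Re}\frac{1+\bar\alpha\theta(w)}{1-\bar\alpha\theta(w)}-\frac1N .
\]
Summing over the $2d$ factors of $F$ and using \eqref{eq:outer} and \eqref{eq:K} gives $\cP_y\mu=1+\frac1\pi\partial_y\cP_y\log|z|$. Now use $|\partial_yP_y|\le P_y/y$.
\end{proof}

Fix $x\in\cT_d$. Let $\gamma\in\cM$, which depends on $z$, be the solution of
\begin{equation}\label{eq:gamma}
\int m\,xz\,dt=\int m\gamma\,d\nu\qquad\text{for all }m\in\cM .
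\end{equation}
From here on, $g$ denotes the signed measure $\gamma\nu$.

\subsubsection{The Variance Left by the Zero Crossings}

The next lemma is a Cram\'er--Rao bound. The weight $K$ is modeled on Vaidya's volumetric barrier \cite{vaidya}, and the Hilbert--Schmidt estimate in the proof on the strong self-concordance of \cite{laddha}.

\begin{lemma}\label{lem:var}
If $z=sx+Z$ with $s\in\mathbb R$, then
\[
\Var\bigl(\langle x,z\rangle\bigm|R\bigr)\ge\frac1{73}\,\E\Bigl[\int\gamma^2d\nu\Bigm|R\Bigr].
\]
\end{lemma}
\begin{proof}
The differential of $((t_j),p)\mapsto Rp$ is block triangular. In the directions of $p$ it is multiplication by $R$. On the quotient $\cT_d/R\cT_k$, with the values at the $t_j$ as coordinates, it is diagonal with entries $-R'(t_j)p(t_j)$. Hence, given $R$, the vector $z$ has a density $e^{-U}$ on the open cone $\{Rp:p>0\}$ of $R\cT_k$, where
\[
U(z)=\tfrac12\|z-sx\|^2-\sum_j\log p(t_j)+\text{const}.
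\]
All expectations in this proof refer to this density.

On $R\cT_k$ define $\langle h,h'\rangle_z=\int(h/z)(h'/z)\,d\nu$, with norm $|\cdot|_z$. Then $\nabla^2U(h,h)\le|h|_z^2$. By \eqref{eq:gamma}, the smooth vector field $v(z)=\gamma z$ satisfies $\langle v,h'\rangle_z=\langle x,h'\rangle$ for all $h'$. In particular $\int\gamma^2d\nu=|v|_z^2=\langle x,v\rangle\le\|x\|^2$.

Moving $z$ to $z+\tau h$ divides $\cM$ by $1+\tau h/z$. The maximum in \eqref{eq:K} therefore shows that $|\partial_hK|\le4\|h/z\|_\infty K$. Differentiating $\langle v,h'\rangle_z=\langle x,h'\rangle$ in the direction $h$ gives
\[
\langle\partial_hv,h'\rangle_z=\int\gamma\,\frac{h'}z\,\phi_h\,d\mu .
\]
Here $\phi_h=2h/z$ at the atoms of $\mu$, and $\phi_h=2h/z-\partial_hK/K$ elsewhere. For each $t$, the map $h\mapsto\phi_h(t)$ is linear, and $|\phi_h(t)|\le6\sqrt2\,|h|_z$ by Lemma~\ref{lem:mu}(a). So for a $\langle\cdot,\cdot\rangle_z$-orthonormal basis $(h_j)$,
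\begin{equation}\label{eq:HS}
\sum_j|\partial_{h_j}v|_z^2\le\int\gamma^2\sum_j\phi_{h_j}^2\,d\mu\le72\,|v|_z^2 .
\end{equation}

For a compactly supported vector field $\tilde v$, let $\Sigma=\langle\nabla U,\tilde v\rangle-\operatorname{div}\tilde v$. Integration by parts gives
\[
\E\Sigma=0,\qquad\E[\langle x,z\rangle\Sigma]=\E\langle x,\tilde v\rangle,\qquad
\E\Sigma^2=\E\bigl[\nabla^2U(\tilde v,\tilde v)+\tr\bigl((D\tilde v)^2\bigr)\bigr].
\]
These identities extend from smooth to Lipschitz fields by mollification. The trace is at most the squared Hilbert--Schmidt norm of $D\tilde v$ in any inner product.

Take $\tilde v=(1-\|\log p\|_\infty/J)_+\,v$. The cutoff has compact support in the cone, and its derivative along $h$ is at most $\sqrt2\,|h|_z/J$ in modulus. By \eqref{eq:HS} and the Cauchy--Schwarz Inequality,
\[
(\E\langle x,\tilde v\rangle)^2\le\Var\langle x,z\rangle\cdot\bigl(1+(\sqrt{72}+\sqrt2/J)^2\bigr)\,\E|v|_z^2 .
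\]
Letting $J\to\infty$ proves the lemma.
\end{proof}

\subsubsection{Two Test Functions}

\begin{lemma}\label{lem:test}
Let $\xi=xz\,dt-g$ and $w=t+iy$ with $y>0$. Then, at the point $t$,
\begin{align}
|\cP_y(xz)|&\le2|B(w)|\,\cP_y|xz|+4\cP_y|g|,\label{eq:I}\\
\Pi\cP_y(\bar B\xi)&=\overline{B(w)}\;\Pi\cP_y\xi .\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
In $h=(1-\overline{B(w)}B)/(1-\overline{\theta(w)}\theta)$ the denominator cancels, leaving $h=Q(\theta)/\prod_j(1-\bar\alpha_j\theta)$ with $\deg Q<k$. Thus $|h|^2$ and $\bar Bh$ lie in the complex span of $\cM$. By \eqref{eq:gamma}, both integrate to zero against $\xi$.

Over one period, the kernel of $\cP_y$ at $t$ is $(1-|\theta(w)|^2)/(N|1-\overline{\theta(w)}\theta|^2)$. So $|h|^2$ gives $\cP_y(|1-\overline{B(w)}B|^2\xi)(t)=0$. Expand the square in the term with $xz$, and bound it by $4$ in the term with $g$. This yields \eqref{eq:I}.

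The kernel of $\Pi\cP_y$ at $t$ is $1/(N(1-\overline{\theta(w)}\theta))$, so $\bar Bh$ gives \eqref{eq:II}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loss}}\label{sub:loss}

We show that a nearly lossless signal must have small amplitude and must lie at the band edge. We then exclude that case as well. We use the following classical results. Here and below, $C$ denotes constants that do not depend on $N$ or $x$.
\begin{itemize}
\item[(F1)] A law $\mathbb Q$ and a Gaussian law $\mathbb P$ of identity covariance can be coupled with mean squared distance at most $2D(\mathbb Q\|\mathbb P)$ \cite{talagrand}.
\item[(F2)] The operators $H$ and $\Pi$ are contractions of $L^2$. They are of weak type $(1,1)$: the set where $|Hh|>\eta$ or $|\Pi h|>\eta$ has measure at most $C\|h\|_1/\eta$. In one dimension, the Hardy--Littlewood maximal operator of any measure is of weak type $(1,1)$ and bounded on $L^2$ for that measure, with absolute constants \cite{garnett}.
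\item[(F3)] If $u^*$ is the Hardy--Littlewood maximal function of $u$, then
\[
\int|\Pi h|^{3/2}\sqrt{u^*}\,dt\le C\int|h|^{3/2}\sqrt{u^*}\,dt .
\]
Indeed, $\sqrt{u^*}$ is an $A_1$ weight with an absolute constant \cite{coifman}, so \cite{hunt} applies.
\end{itemize}

\subsubsection{A Nearly Lossless Sequence}

Suppose the proposition is false. Then $2D_{\mathcal S}(x)/\|x\|^2$ comes arbitrarily close to $1$. By continuity, we may take the Fourier transform of $x$ smooth and supported inside $(-\pi,\pi)$. The periodization $\sum_jx(\cdot+jN)$ lies in $\cT_d$. As $N\to\infty$, its norm, its values on $\mathcal S$ and the noise covariances on $\mathcal S$ converge to those of the original model.

Let $\mathbb P_s$ be the law of $sx+Z$ in the periodic model, and $\mathbb P_s^R$ the law of its factor $R$. By the Data Processing Inequality, we obtain a sequence of triples $(N,x,\epsilon)$ with $0\neq x\in\cT_d$ and $\epsilon>0$ such that
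\[
N\to\infty,\qquad\|x\|^2/N\to0,\qquad\epsilon\to0,\qquad D(\mathbb P_1^R\|\mathbb P_0^R)\ge(\tfrac12-\epsilon)\|x\|^2 .
\]
All limits below are along this sequence. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

Given $R$, the laws $\mathbb P_s$ form an exponential family with statistic $\langle x,z\rangle$. Let $V(s)$ be the conditional variance of this statistic under $\mathbb P_s$, averaged over $R\sim\mathbb P_1^R$. The same average of $D(\mathbb P_s(\cdot|R)\|\mathbb P_{s'}(\cdot|R))$ is $\int_{s'}^s(r-s')V(r)\,dr$. As $D(\mathbb P_1\|\mathbb P_0)=\|x\|^2/2$, the chain rule gives
\[
\int_0^1rV(r)\,dr\le\epsilon\|x\|^2 .
\]
Choose $s\in[\frac12,1]$ with $V(s)\le3\epsilon\|x\|^2$. Let $\mathbb Q$ be the law obtained by drawing $R\sim\mathbb P_1^R$ and then $z\sim\mathbb P_s(\cdot|R)$. The same formula gives $D(\mathbb Q\|\mathbb P_1)\le\epsilon\|x\|^2$ and $D(\mathbb Q\|\mathbb P_0)\le\|x\|^2/2$.

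From now on $z\sim\mathbb Q$. By (F1) and Lemma~\ref{lem:var}, there is a coupling with
\begin{equation}\label{eq:small}
z=x+Z+\Delta,\qquad\E\|\Delta\|^2\le2\epsilon\|x\|^2,\qquad\E\int\gamma^2d\nu\le219\,\epsilon\|x\|^2 .
\end{equation}
The bound on $D(\mathbb Q\|\mathbb P_0)$ controls $\log|z|$ as follows. Put $G\triangleq\exp\E\log|Z(0)|$, a positive absolute constant.

\begin{lemma}\label{lem:dec}
There is a random $\{0,1\}$-valued function $\chi$, determined by $z$, such that $\Omega\triangleq\chi\ell(z)$ and $\beta\triangleq(1-\chi)\ell(z)$ satisfy
\[
\sup_t\E\,\Omega(t)^3\le C,\qquad\E\int\beta\,dt\le C\|x\|^2 .
\]
Moreover $\chi\log|z|=\log G+\Xi+b$, where $\E\|b\|^2\le C\|x\|^2$ and $\E|\int h\,\Xi\,dt|^2\le C\|h\|^2$ for every deterministic $h$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:dec}.\end{proof}

Let $u\triangleq(\cP_1x^2)^{1/2}$ be the local amplitude of $x$. Draw a time $T$ with density $u^2/\|x\|^2$, independently of $(z,Z)$. \emph{In probabilistic statements, functions written without an argument are evaluated at $T$.} Thus $\E|h/u|^2=\E\|h\|^2/\|x\|^2$ for any $h$ determined by $(z,Z)$. For a nonnegative measure $\xi$ determined by $(z,Z)$,
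\begin{equation}\label{eq:max}
\Pr\Bigl(\sup_{y\ge1}\frac{\cP_y\xi}{\cP_yx^2}>A\Bigr)\le\frac{C\,\E\int d\xi}{A\,\|x\|^2}.
\end{equation}
To see this, write $\cP_y=\cP_{y-1}\cP_1$ and note that $P_{y-1}$ is a mixture of indicators of centered intervals. The ratio is therefore at most the maximal function of $\cP_1\xi/u^2$ for the measure $u^2dt$, and (F2) applies.

Suppose $y\ge1$ is a function of $T$ with $\cP_yx^2=O_P(1)$. Then
\begin{equation}\label{eq:local}
\cP_y\ell(z)=O_P(1),\qquad\cP_y\Delta^2=O_P(\epsilon\,\cP_yx^2),\qquad\cP_y|g|=O_P\bigl((\epsilon\,\cP_yx^2)^{1/2}\bigr).
\end{equation}
The first estimate follows from Lemma~\ref{lem:dec} and \eqref{eq:max} applied to $\beta$. The others follow from \eqref{eq:small} and \eqref{eq:max}, because Lemma~\ref{lem:mu}(b) gives
\begin{equation}\label{eq:g}
(\cP_y|g|)^2\le\cP_y(\gamma^2\nu)\,\cP_y\ell(z).
\end{equation}
Finally, $\zeta(t+iy)=\cP_y\zeta(t)$, and the contribution of $Z$ to it has variance $\frac1N\sum_{j=0}^{2d}e^{-4\pi jy/N}\le\frac1N+\frac1y$. Hence
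\begin{equation}\label{eq:zeta}
|\zeta(T+iy)|\le\cP_y|x+\Delta|+O_P\bigl((1/N+1/y)^{1/2}\bigr).
\end{equation}

\subsubsection{The Amplitude Is Small}

We claim that
\begin{equation}\label{eq:amp}
u=o_P(1).
\end{equation}
Otherwise $\Pr(u\ge\eta)\ge\eta$ along a subsequence, for some $\eta>0$. Condition on this event, which depends only on $T$.

Put $\lambda_0=\max\{\sqrt\epsilon,1/N,2\|x\|^2/N\}$ and $\lambda_{j+1}=\lambda_j^{1/4}$. Let $J\to\infty$ so slowly that $\lambda_J\to0$. For some $\lambda\in\{\lambda_0,\dots,\lambda_{J-1}\}$, the function $\tilde x=x\,\mathbf 1\{\lambda\le|x|<\lambda^{1/4}\}$ has $\|\tilde x\|^2\le\|x\|^2/J$.

As $y$ grows from $1$ to $\infty$, the quantity $\cP_yx^2$ moves continuously from $u^2>\lambda$ to $\|x\|^2/N<\lambda$. Let $y=y(T)$ be the first height at which it equals $\lambda$, and put $w=T+iy$. Since $P_1\le yP_y$, we have $1/y\le\lambda/\eta^2$. By \eqref{eq:max},
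\[
\cP_y|x|\le\lambda+\lambda^{-1/4}\cP_yx^2+(\cP_y\tilde x^2)^{1/2}=o_P(\sqrt\lambda).
\]
Given $T$, the mean of $\cP_y|xZ|$ is at most $\cP_y|x|$. Also $\cP_y|x\Delta|=o_P(\lambda)$ by \eqref{eq:local}. Hence $\cP_y|xz|=o_P(\sqrt\lambda)$.

By \eqref{eq:outer} and \eqref{eq:local}, $1/|F(w)|=O_P(1)$. So \eqref{eq:zeta} gives $|B(w)|=O_P(\sqrt\lambda)$. Moreover $\cP_y|g|=O_P(\sqrt{\epsilon\lambda})=o_P(\lambda)$. Now \eqref{eq:I} reads
\[
\lambda+\cP_y(xZ)=o_P(\lambda).
\]
Given $T$, however, $\cP_y(xZ)$ is a centered Gaussian, so it is nonnegative with probability at least $\frac12$. This contradiction proves \eqref{eq:amp}.

One consequence will be used repeatedly. If $\mathcal A\subset[0,N)$ is determined by $(z,Z)$, then
\begin{equation}\label{eq:null}
\E|\mathcal A|=O(\|x\|^2)\quad\Longrightarrow\quad\Pr(T\in\mathcal A)\to0 .
\end{equation}
Indeed, $\Pr(T\in\mathcal A)\le\Pr(u>\eta)+\eta^2\,\E|\mathcal A|/\|x\|^2$ for every $\eta>0$.

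\subsubsection{The Spectrum Is at the Band Edge}

We apply \eqref{eq:I} with $y=1$. From $P_1\le2P_2$ and $|F|\ge|\zeta|$ we get
\[
-\log|F(T+i)|\le2\cP_2\log^-|z|=2\cP_2\log^+|z|-2\log|F(T+2i)|\le\cP_2z^2-2\log|\zeta(T+2i)|.
\]
This bounds $|B(T+i)|=|\zeta(T+i)/F(T+i)|$. Also $\cP_1|xz|\le u\,(\cP_1z^2)^{1/2}$. By \eqref{eq:local} and \eqref{eq:amp}, $\cP_y(x+\Delta)^2=o_P(1)$ for $y=1,2$. So $z$ may be replaced by $Z$ in $\cP_yz^2$ and in $\zeta(T+iy)$, with errors $o_P(1)$.

The pair $(Z(T+i),Z(T+2i))$ is a Gaussian vector in $\mathbb R^4$ that is independent of $T$. Its covariance matrix has a nonsingular limit, because $e^{\pm\omega}$ and $e^{\pm2\omega}$ are linearly independent on $[-\pi,\pi]$. In particular $1/|Z(T+2i)|=O_P(1)$. Dividing \eqref{eq:I} by $u$, we find that $\Theta\triangleq\cP_1(xZ)/u$ satisfies
\begin{equation}\label{eq:Theta}
|\Theta|\le|Z(T+i)|\,\Gamma+o_P(1),\qquad
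\Gamma\triangleq\frac{2e^{3\sigma}(\cP_1Z^2)^{1/2}\exp(\cP_2Z^2)}{|Z(T+2i)|^2}.
\end{equation}

Let $\varsigma(T)^2$ be the variance of $\Theta$ given $T$ and $Z(T+i)$. It is at most $1$, since $\Theta^2\le\cP_1Z^2$. We claim that $\varsigma=o_P(1)$. Suppose instead that $\Pr(\varsigma\ge\eta)\ge\eta$ along a subsequence.

Condition on $T$ and on a value of $Z(T+i)$ of modulus at most $1$. Then $Z(t)$ has uniformly bounded mean and variance for real $t$, and $Z(T+2i)$ has a bounded density. So $\Gamma\le A$ with conditional probability at least $0.9$, for an absolute constant $A\ge1$. If $\varsigma\ge\eta$, then also $|\Theta|\ge\eta/2$ with conditional probability at least $0.6$. The event $\{\varsigma\ge\eta,\ |Z(T+i)|\le\eta/(4A)\}$ has probability bounded away from zero. Hence so has the event $\{|\Theta|\ge\eta/2,\ |Z(T+i)|\Gamma\le\eta/4\}$, which contradicts \eqref{eq:Theta}. The claim follows, and with it $\int\varsigma^2u^2dt=o(\|x\|^2)$.

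Write $x=N^{-1/2}\sum_\omega x_\omega e^{i\omega t}$, where $\omega$ runs over the multiples of $2\pi/N$ in $[-\sigma,\sigma]$. Expand $Z$ in the same way. Regressing $\cP_1(xZ)(t)$ on $Z(t+i)$ and its conjugate $Z(t-i)$ gives, for some functions $c_\pm$,
\[
\varsigma(t)^2u(t)^2=\frac1N\sum_{\omega'}\Bigl|N^{-1/2}\sum_\omega x_\omega e^{-|\omega+\omega'|}e^{i\omega t}-c_-(t)e^{-\omega'}-c_+(t)e^{\omega'}\Bigr|^2 .
\]
By Parseval's Theorem, $\int\varsigma^2u^2dt\ge\sum_\omega|x_\omega|^2\Phi_N(\omega)$, where
\[
\Phi_N(\omega)=\min_{c_\pm\in\mathbb C}\frac1N\sum_{\omega'}\bigl|e^{-|\omega+\omega'|}-c_-e^{-\omega'}-c_+e^{\omega'}\bigr|^2 .
\]
The functions $\Phi_N$ converge uniformly to the corresponding squared distance in $L^2([-\pi,\pi],d\omega'/2\pi)$. This limit is continuous. It is positive for $|\omega|<\pi$, because $e^{-|\omega+\omega'|}$ then has a corner inside the interval. Therefore
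\begin{equation}\label{eq:edge}
\sum_{|\omega|\le\pi-\delta}|x_\omega|^2=o(\|x\|^2)\qquad\text{for every }\delta>0 .
\end{equation}

Fix a Schwartz function $\varphi$ whose Fourier transform is $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Define the envelope $a\triangleq\varphi*(xe^{i\sigma t})$. It has only frequencies $\ge0$, and $|a|\le C\cP_1|x|\le Cu$. By \eqref{eq:edge}, for each fixed $s$,
\begin{equation}\label{eq:a}
\|x-ae^{-i\sigma t}-\bar ae^{i\sigma t}\|=o(\|x\|),\qquad
\|a(\cdot+s)-a\|=o(\|x\|),\qquad
\frac{\|a\|^2}{\|x\|^2}\to\frac12 .
\end{equation}

\subsubsection{The Factors Far from the Real Axis}

For every deterministic sequence $y\to\infty$, we claim that
\begin{equation}\label{eq:far}
F(T+iy)=G+o_P(1),\qquad B(T+iy)=o_P(1).
\end{equation}
By \eqref{eq:outer} and Lemma~\ref{lem:dec},
\[
\log F(\cdot+iy)-\log G=(I+iH)\cP_y\bigl(\Xi+b+(1-\chi)\log|z|\bigr).
\]
The kernel of $(I+iH)\cP_y$ has squared norm $O(1/N+1/y)$, so the term with $\Xi$ is $o_P(1)$. By (F2), each of the other two terms exceeds a fixed $\eta>0$ in modulus only on a set of expected measure $O(\|x\|^2)$. They are thus $o_P(1)$ by \eqref{eq:null}. The same argument gives $\cP_y|x+\Delta|=o_P(1)$. So $\zeta(T+iy)=o_P(1)$ by \eqref{eq:zeta}, and \eqref{eq:far} follows.

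\subsubsection{The Band Edge Is Not Lossless}

Let $f\triangleq\chi xz$, so that $\E\|f\|^2\le C\|x\|^2$. We evaluate $\E\int a\bar Bf\,dt$ in two ways.

\paragraph{First evaluation.}
Write $xz\,dt-g=f\,dt+r$. We first show that, for fixed $y\ge1$,
\begin{equation}\label{eq:r}
\Pi\cP_yr=o_P(u),\qquad\Pi\cP_y(\bar Br)=o_P(u).
\end{equation}
Put $\tilde\gamma=(\cP_y(\gamma^2\nu))^{1/2}$, so that $\E\|\tilde\gamma\|^2=o(\|x\|^2)$. By \eqref{eq:g},
\[
\cP_y|r|\le\cP_y\bigl(|x|\sqrt\beta\bigr)+\tilde\gamma\sqrt{\cP_y\beta}+\tilde\gamma\sqrt{\cP_y\Omega}.
\]
Hence each of $\cP_yr$ and $\cP_y(\bar Br)$ is a sum $h_1+h_2$ with $\E\|h_1\|_1\le C\|x\|^2$ and $|h_2|\le\tilde\gamma\sqrt{\cP_y\Omega}$. For all $\eta,\tau>0$, (F2) and \eqref{eq:amp} give
\[
\Pr(|\Pi h_1|>\eta u)\le\Pr(u>\tau)+\frac{\E\int\min\{\tau,|\Pi h_1|/\eta\}^2dt}{\|x\|^2}\le o(1)+\frac{C\tau}\eta .
\]
Thus $\Pi h_1=o_P(u)$. By $u\le u^*$, (F3) and H\"older's Inequality,
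\begin{align*}
\|x\|^2\,\E\Bigl|\frac{\Pi h_2}u\Bigr|^{3/2}
&=\E\int|\Pi h_2|^{3/2}\sqrt u\,dt\\
&\le C\bigl(\E\|\tilde\gamma\|^2\bigr)^{3/4}\Bigl(\E\int(\cP_y\Omega)^3(u^*)^2dt\Bigr)^{1/4}=o(\|x\|^2),
\end{align*}
where we used $\|u^*\|\le C\|u\|=C\|x\|$. This proves \eqref{eq:r}.

Now let $y\to\infty$ so slowly that \eqref{eq:r} still holds and that, by \eqref{eq:a},
\begin{equation}\label{eq:slow}
\int_{\mathbb R}P_y(s)\,\|a(\cdot+s)-a\|\,ds=o(\|x\|).
\end{equation}
By (F2), both $\Pi\cP_yf/u$ and $\Pi\cP_y(\bar Bf)/u$ have bounded second moments. By \eqref{eq:II}, \eqref{eq:far} and \eqref{eq:r}, the latter tends to zero in probability, and hence in mean. Since $a$ has only frequencies $\ge0$ and $|a|\le Cu$,
\[
\E\int(\cP_ya)\bar Bf\,dt=\E\int a\,\Pi\cP_y(\bar Bf)\,dt=o(\|x\|^2).
\]
By \eqref{eq:slow}, $\|\cP_ya-a\|=o(\|x\|)$. Therefore
\begin{equation}\label{eq:first}
\E\int a\bar Bf\,dt=o(\|x\|^2).
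\end{equation}

\paragraph{Second evaluation.}
On the real line $\bar Bz=e^{-i\sigma t}F$. Because $z$ is real, $e^{-2i\sigma t}F=\overline{B^2F}$ there. Also $\sup_t\E|\chi(t)F(t)|^2\le C$. Substituting for $x$ from \eqref{eq:a} gives
\begin{align*}
\E\int a\bar Bf\,dt
&=\E\int\bigl(|a|^2\chi F+a^2\chi\overline{B^2F}\bigr)dt+o(\|x\|^2)\\
&=\E\int\bigl(|a|^2\,\cP_y(\chi F)+a^2\,\overline{\cP_y(\chi B^2F)}\bigr)dt+o(\|x\|^2).
\end{align*}
The second step holds because, by \eqref{eq:slow}, applying $\cP_y$ changes $|a|^2$ and $a^2$ by $o(\|x\|^2)$ in $L^1$.

We have $(1-\chi)|F|\le\beta$, and $\cP_y\beta=o_P(1)$ by \eqref{eq:null}. So \eqref{eq:far} yields
\begin{align*}
\cP_y(\chi F)&=F(T+iy)+o_P(1)=G+o_P(1),\\
\cP_y(\chi B^2F)&=(B^2F)(T+iy)+o_P(1)=o_P(1).
\end{align*}
Both left sides have bounded second moments, so the convergence also holds in mean. Using $|a|\le Cu$ and \eqref{eq:a} once more,
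\[
\E\int a\bar Bf\,dt=G\|a\|^2+o(\|x\|^2)=\Bigl(\frac G2+o(1)\Bigr)\|x\|^2 .
\]
Since $G>0$, this contradicts \eqref{eq:first}. Proposition~\ref{prop:loss} and Theorem~\ref{thm:upper} follow.\qed

\section{Summary and Conclusion}\label{sec:summary}

At every sampling rate above the Nyquist rate,
\[
\frac2\pi<\kappa(L)\le\Nz\,\dot C_{\Ts}(0)\le1-c .
\]
So oversampling always helps, but it cannot restore the unquantized capacity per unit-cost, as a shifted threshold does \cite{asym}. At twice the Nyquist rate the capacity per unit-cost exceeds $\frac4{\pi+2}\frac1{\Nz}$.

We have not determined the exact value. Proposition~\ref{prop:formula} characterizes it as a supremum, which we have not evaluated for any $L>1$. The proof of Theorem~\ref{thm:upper} is by contradiction and gives no numerical value for $c$.

\appendix

\section{Appendix to Section~\ref{sub:lower}}\label{app:two}

We prove \eqref{eq:perturb}. Let $\rho=r_1=2/\pi$. The coefficients of the linear part of $A_0$ are the derivatives of $\E A_0$ with respect to the means of $Z_{-1},Z_0,Z_1$. Each is $\pm\sqrt{2/\pi}$ times a conditional quadrant probability; see also \cite[Prop.~3]{KL}. The linear part is $\sqrt{2/\pi}\,(q_1Z_{-1}-q_0Z_0+q_1Z_1)$, where, to five decimals,
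\[
q_0=\frac14-\frac1{2\pi}\arcsin\frac{\rho^2}{1-\rho^2}=0.13067,\qquad
q_1=\frac14-\frac1{2\pi}\arcsin\frac\rho{\sqrt{1-\rho^2}}=0.09544 .
\]
Hence $\hat c(\pi/2)=\sqrt{2/\pi}\,(1+q_0\vartheta)$, which gives the first part of \eqref{eq:perturb}.

Next, $q\triangleq\Pr(A_0\ne0)=\frac14-\frac1\pi\arcsin\rho=0.03033$, again to five decimals. Put
\[
\eta_j\triangleq\E[\tilde A_0\tilde Y_j]=\E[A_0Y_j]-\frac2\pi\bigl(q_1(r_{j-1}+r_{j+1})-q_0r_j\bigr).
\]
Then $\eta_{-j}=\eta_j$, and
\[
S(\pi/2)=1-\frac2\pi+2\vartheta\,(-\eta_0+2\eta_2-2\eta_4+\cdots)+O(\vartheta^2).
\]
From $\E[A_0Y_0]=-q$ and $\E[A_0Y_2]\le q$ we get $-\eta_0\le0.0246$ and $\eta_2\le0.0046$. For even $j\ge4$, the canonical correlation $\varrho_j$ between $Z_j$ and $(Z_{-1},Z_0,Z_1)$ satisfies
\[
\varrho_j^2=\frac{(r_{j-1}-r_{j+1})^2}2+\frac{(r_{j-1}+r_{j+1})^2}{2(1-2\rho^2)}
=\frac{8\bigl(j^2+(1-2\rho^2)^{-1}\bigr)}{\pi^2(j^2-1)^2}\le\Bigl(\frac{1.11}j\Bigr)^2 .
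\]
By \eqref{eq:mehler},
\[
2\sum_{j=4,6,\dots}|\eta_j|\le2\sqrt{q(1-2/\pi)}\;1.11^3\sum_{j=4,6,\dots}j^{-3}\le0.0073 .
\]
The coefficient of $\vartheta$ in $S(\pi/2)$ is thus at most $0.0822$, which is less than $0.23\,(1-2/\pi)$. This gives the second part of \eqref{eq:perturb}.

\section{Appendix to Section~\ref{sub:loss}}\label{app:dec}

We prove Lemma~\ref{lem:dec}. Write $t=t_0+j$ with $t_0\in[0,1)$ and $j\in\{0,\dots,N-1\}$. Call $z(t_0),\dots,z(t_0+j-1)$ the past of $t$. Let $f_t$ be the density of $z(t)$ given its past, with respect to the standard Gaussian law $\phi$. Put
\[
\Psi(s)=s\log s-s+1,\qquad D_t=\int\Psi(f_t)\,d\phi .
\]
Apply the chain rule for each $t_0$ and integrate over $t_0$. This gives
\[
\E\int D_t\,dt=D(\mathbb Q\|\mathbb P_0)\le\|x\|^2/2 .
\]

Let $\chi_t$ be the indicator of the set $\{f_t\le e^{2+\ell/4}\}$, and put $\chi(t)=\chi_t(z(t))$. Then
\[
\E\,\Omega(t)^3\le\int\ell^3e^{2+\ell/4}\,d\phi<\infty .
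\]
Where $\chi_t=0$ we have $\Psi(f_t)\ge1+f_t\ell/4$. So $\E\beta(t)\le4\,\E D_t$, which gives the bound on $\beta$.

Define
\[
b(t)\triangleq\E\bigl[\chi(t)\log|z(t)|\bigm|\text{past}\bigr]-\log G=\int\log|s|\,\bigl(\chi_t(s)f_t(s)-1\bigr)\,d\phi(s).
\]
Everywhere, $(\chi_tf_t-1)^2\le4e^{2+\ell/4}\Psi(f_t)$. Where $\chi_t=1$, this follows from $\Psi(s)\ge(\sqrt s-1)^2$. Where $\chi_t=0$, it follows from $\Psi(f_t)\ge1$. By the Cauchy--Schwarz Inequality, $b(t)^2\le CD_t$, and so $\E\|b\|^2\le C\|x\|^2$.

Finally, let $\Xi=\chi\log|z|-\log G-b$. For each $t_0$, the variables $\Xi(t_0+j)$ are martingale differences in $j$, with variances at most $\E\,\Omega(t_0+j)^2\le C$. Hence
\[
\E\Bigl|\int h\,\Xi\,dt\Bigr|^2\le\int_0^1\E\Bigl|\sum_jh(t_0+j)\,\Xi(t_0+j)\Bigr|^2dt_0\le C\|h\|^2 ,
\]
which completes the proof.

\begin{thebibliography}{99}
\bibitem{shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.
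\bibitem{viterbi} A.~J. Viterbi and J.~K. Omura, \emph{Principles of Digital Communication and Coding}. McGraw-Hill, 1979.
\bibitem{asym} T.~Koch and A.~Lapidoth, ``At low SNR, asymmetric quantizers are better,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{gilbert} E.~N. Gilbert, ``Increased information rate by oversampling,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.
\bibitem{shamai} S.~Shamai (Shitz), ``Information rates by oversampling the sign of a bandlimited process,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{KL} T.~Koch and A.~Lapidoth, ``Increased capacity per unit-cost by oversampling,'' arXiv:1008.5393, 2010.
\bibitem{zhang} W.~Zhang, ``A general framework for transmission with transceiver distortion and some applications,'' \emph{IEEE Trans. Commun.}, vol.~60, 2012; arXiv:1012.1539.
\bibitem{deng} R.~Deng, J.~Zhou, and W.~Zhang, ``Bandlimited communication with one-bit quantization and oversampling: Transceiver design and performance evaluation,'' arXiv:1912.11232.
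\bibitem{verdu} S.~Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.
\bibitem{mezghani} A.~Mezghani and J.~A. Nossek, ``Capacity lower bound of MIMO channels with output quantization and correlated noise,'' \emph{IEEE Int. Symp. Inf. Theory}, 2012.
\bibitem{stein} M.~S. Stein, ``Performance analysis for time-of-arrival estimation with oversampled low-complexity 1-bit A/D conversion,'' arXiv:1703.02072.
\bibitem{vanvleck} J.~H. Van Vleck and D.~Middleton, ``The spectrum of clipped noise,'' \emph{Proc. IEEE}, vol.~54, 1966.
\bibitem{vaidya} P.~M. Vaidya, ``A new algorithm for minimizing convex functions over convex sets,'' \emph{Math. Program.}, vol.~73, 1996.
\bibitem{laddha} A.~Laddha, Y.~T. Lee, and S.~Vempala, ``Strong self-concordance and sampling,'' \emph{Proc. ACM Symp. Theory of Computing}, 2020.
\bibitem{talagrand} M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.
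\bibitem{garnett} J.~B. Garnett, \emph{Bounded Analytic Functions}. Academic Press, 1981, Chs.~I and~III.
\bibitem{coifman} R.~R. Coifman and R.~Rochberg, ``Another characterization of BMO,'' \emph{Proc. Amer. Math. Soc.}, vol.~79, 1980.
\bibitem{hunt} R.~Hunt, B.~Muckenhoupt, and R.~Wheeden, ``Weighted norm inequalities for the conjugate function and Hilbert transform,'' \emph{Trans. Amer. Math. Soc.}, vol.~176, 1973.
\end{thebibliography}

\end{document}
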